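\documentclass[12pt,a4paper]{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\M{{\mathcal M}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\per}{per}

\begin{document}
\title[Multiplicity functions for rational dilations]{Generalized multiresolution analyses\\ with rational dilations\\ and given multiplicity functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The core subspace of a generalized multiresolution analysis in $L^2(\R^n)$ has a multiplicity function, and for integer dilations Baggett and Merrill found explicit conditions which say exactly which functions occur. We show that no such characterization is possible for dilation by a rational number which is not an integer. In every dimension the multiplicity functions then form a complete analytic, and hence non-Borel, set. In dimensions $n\geq2$, no algorithm can decide whether a given step function is one of them. In the positive direction, we prove that every bounded nowhere-vanishing solution of the consistency equation is the multiplicity function of an orthonormal wavelet.
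\end{abstract}

\maketitle

\section*{Introduction}

The integer translations act on the core subspace $V_0$ of a generalized multiresolution analysis (GMRA) in $L^2(\R^n)$, and this representation is determined by an integer-valued multiplicity function $m$ on the torus \cite{bmm}. When the GMRA comes from an orthonormal wavelet, $m$ is the dimension function of the wavelet. This paper is about the problem of recognizing the functions $m$ which occur.

For integer dilations the problem was solved by Baggett and Merrill \cite{bm} and, for wavelets, by Bownik, Rzeszotnik and Speegle \cite{brs}. The answer consists of a consistency condition and a condition on the support of $m$. Baggett, Larsen, Merrill, Packer and Raeburn \cite{blmpr} then showed that in an abstract Hilbert space little more than consistency is needed. Rational dilations also have a substantial wavelet theory \cite{aus,bow2}. Their dimension functions were studied by Bownik and Speegle \cite{bs}, and by Bownik and Hoover \cite{bh}, who obtained the necessary conditions and observed that the construction used in the integer case can fail. As far as we know, the problem of finding necessary and sufficient conditions has remained open.

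We prove that for GMRAs there are no such conditions of the expected kind. For a rational dilation factor $a>1$, the multiplicity functions form a Borel set if and only if $a$ is an integer. For $n\geq 2$, membership of step functions in this set is decidable if and only if $a$ is an integer (Theorem~\ref{main}). The functions which cause the trouble vanish on most of the torus. For bounded functions without zeros we show that the consistency equation is all one needs to construct an orthonormal wavelet (Theorem~\ref{positive}).

The difference between the two cases has a simple source. Multiplication by an integer preserves congruence modulo $\Z^n$, so two congruent frequencies are interchangeable at all later scales. Multiplication by $3/2$ eventually separates them. A multiplicity function can therefore force a choice between two frequencies at one scale and test that choice at another, and we use this to simulate systems of Boolean equations.

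The theorems are stated in \S\ref{secmult}. In \S\ref{secsets} we replace an arbitrary GMRA by a set of frequencies with the same multiplicity function. In \S\ref{secproof} we deduce the main theorem from an encoding result (Theorem~\ref{encode}), whose proof occupies \S\ref{secencode}. Theorem~\ref{positive} is proved in \S\ref{secwavelets}, and we finish with two examples for dilation by $3/2$.

\subsection*{Notation and standing assumptions}
We fix $n\geq1$ and $a=p/q$, where $p>q\geq1$ are coprime integers. Functions on $\T^n=\R^n/\Z^n$ are also viewed as periodic functions on $\R^n$, and $\xi\equiv\eta$ means $\xi-\eta\in\Z^n$. Sets and functions are measurable, relations between them hold almost everywhere, and $|E|$ is Lebesgue measure. We write
\[
\per E(\xi)=\sum_{k\in\Z^n}\chi_E(\xi+k)\quad\text{and}\quad \one=(1,\dots,1).
\]
Distances are taken in the supremum norm $\|\cdot\|$. A \emph{box} is a product of bounded intervals with rational endpoints. A \emph{step function} is a function $\T^n\to\{0,1,2,\dots\}$ which is constant on the cubes of a grid $D^{-1}\Z^n$ for some integer $D\geq1$, so it is specified by finitely many integers.

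\section{Multiplicity functions and the main theorems}\label{secmult}

Let $\pi_kf(x)=f(x-k)$ and $\delta f(x)=a^{n/2}f(ax)$. A \emph{GMRA} is an increasing sequence $V_j=\delta^jV_0$ $(j\in\Z)$ of closed subspaces of $L^2(\R^n)$ with dense union and trivial intersection, such that $V_0$ is invariant under $\pi_k$ for $k\in\Z^n$. Its \emph{multiplicity function} $m$ is that of the representation $\pi|_{V_0}$. If $\mathcal F$ is any countable dense subset of the space $\widehat V_0$ of Fourier transforms, then the theory of range functions \cite{bow} gives
\begin{equation}\label{rank}
m(\xi)=\operatorname{rank}\big(f(\xi+k)\big)_{f\in\mathcal F,\;k\in\Z^n}.
\end{equation}
We write $\M\subset L^1(\T^n)$ for the set of integrable multiplicity functions. Every $m\in\M$ satisfies the consistency inequality
\begin{equation}\label{C1}
\sum_{q\zeta=\omega}m(\zeta)\leq\sum_{p\zeta=\omega}m(\zeta)\qquad(\omega\in\T^n),
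\end{equation}
and, with $\Delta=\{\xi\in\R^n:m(a^{-j}\xi)\geq1\text{ for all }j\geq0\}$, the support conditions
\begin{equation}\label{C2}
m\leq\per\Delta\quad\text{and}\quad\textstyle\bigcup_{j}a^j\Delta=\R^n
\end{equation}
(see \S\ref{secsets}). When $q=1$, the theorem of Baggett and Merrill says that an integrable function $m:\T^n\to\{0,1,2,\dots\}$ belongs to $\M$ if and only if it satisfies \eqref{C1} and \eqref{C2}; see \cite{bm}, and \cite{br} for this formulation.

\begin{theorem}\label{main}
\textnormal{(a)} If $a$ is an integer, then $\M$ is a Borel subset of $L^1(\T^n)$, and there is an algorithm which decides whether a step function belongs to $\M$.

\textnormal{(b)} If $a$ is not an integer, then $\M$ is a complete analytic subset of $L^1(\T^n)$. In particular, it is not Borel.

\textnormal{(c)} If $a$ is not an integer and $n\geq2$, then there is no algorithm which decides whether a step function belongs to $\M$.
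\end{theorem}

Part (a) is an easy consequence of \cite{bm}, and is included for contrast. Part (b) shows that no countable list of Borel conditions, such as \eqref{C1} and \eqref{C2}, can describe $\M$. The functions used in the proof of (b) are uniformly bounded, and the GMRAs we construct in (b) and (c) have band-limited core subspaces.

An \emph{orthonormal wavelet of order $L$} is a family $\psi_1,\dots,\psi_L$ such that the $\delta^j\pi_k\psi_l$ form an orthonormal basis. It is \emph{associated} to a GMRA if the basis vectors with $j<0$ span $V_0$. In that case, computing the multiplicity of $q\Z^n$ on $V_1$ in two ways gives the consistency equation of \cite{bh}:
\begin{equation}\label{consistency}
\sum_{q\zeta=\omega}\big(m(\zeta)+L\big)=\sum_{p\zeta=\omega}m(\zeta).
\end{equation}

\begin{theorem}\label{positive}
Suppose that $a$ is not an integer, that $c$ and $L$ are positive integers, and that $m:\T^n\to\{1,\dots,c\}$ satisfies \eqref{consistency}. Then there is an orthonormal wavelet of order $L$ associated to a GMRA with multiplicity function $m$. The $\widehat\psi_l$ can be taken to be characteristic functions.
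\end{theorem}

\begin{remark}
We do not know whether Theorem~\ref{main}(c) holds for $n=1$. Nor do we settle the realization problem for orthonormal wavelets when $m$ has zeros or is unbounded: Theorem~\ref{main} is about all GMRAs.
\end{remark}

\section{Construction of a scaling set from a GMRA}\label{secsets}

A \emph{scaling set} is a set $S\subset\R^n$ of finite measure such that $S\subset aS$ and $\bigcup_ja^jS=\R^n$. For integer dilations the next result follows from the constructions in \cite{bm,brs}. Our proof is instead modelled on Macaulay's observation that passing to initial monomials preserves Hilbert functions.

\begin{prop}\label{sets}
A function $m$ belongs to $\M$ if and only if $m=\per S$ for some scaling set $S$.
\end{prop}

\begin{proof}
If $S$ is a scaling set, then $\widehat V_j=L^2(a^jS)$ defines a GMRA with multiplicity function $\per S$.

Conversely, let $\{V_j\}$ have multiplicity function $m\in\M$. Choose a countable family $\mathcal F$ of everywhere-defined functions which is dense in $\widehat V_0$ and closed under $f\mapsto f(a\,\cdot)$ and under multiplication by the characters $e^{2\pi i\gamma\cdot\xi}$, $\gamma\in\Z^n$. Put $v(\xi)=(f(\xi))_{f\in\mathcal F}$, and use the Euclidean norm to define
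\[
S=\big\{\xi:v(\xi)\notin\operatorname{span}\{v(\xi+k):k\in\Z^n,\ \|\xi+k\|_2<\|\xi\|_2\}\big\}.
\]
In almost every coset of $\Z^n$ the norms are distinct, so $S$ selects a basis from the vectors $v(\xi+k)$. Thus $\per S=m$ by \eqref{rank}.

Suppose that $\xi/a\notin S$. Then $v(\xi/a)=\sum_kc_kv(\xi/a+k)$, where each $k$ in the sum satisfies $\|\xi+ak\|_2<\|\xi\|_2$. Applying this relation to $f(a\,\cdot)$ gives $f(\xi)=\sum_kc_kf(\xi+ak)$ for all $f\in\mathcal F$, and then also
\[
f(\xi)=\sum_kc_ke^{2\pi i\gamma\cdot ak}f(\xi+ak)\quad\text{for all }\gamma\in\Z^n.
\]
Averaging over $\gamma\in\{1,\dots,q\}^n$ removes the terms with $ak\notin\Z^n$, and what remains shows that $\xi\notin S$. Hence $S\subset aS$.

Finally, the set $Z=\{v\neq0\}$ satisfies $Z\subset aZ$, and the functions in $\widehat V_j$ vanish outside $a^jZ$. Since $\bigcup V_j$ is dense, almost every $\xi$ has $a^{-j}\xi\in Z$ for all large $j$. The sets $Z$ and $S$ agree near $0$, so $\bigcup_ja^jS=\R^n$.
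\end{proof}

When $m=\per S$, the two sides of \eqref{C1} count the solutions of $q\xi\equiv\omega$ in $S$ and in $aS$, and $S\subset\Delta$. This proves \eqref{C1} and \eqref{C2}.

\section{Proof of the main theorem}\label{secproof}

Let $Q=(0,1)^n$. We consider conditions on finitely many unknown subsets of $Q$. A \emph{literal} is a statement ``$g(y)\in U$'' or ``$g(y)\notin U$'', where $U$ is an unknown and
\[
g(y)=a^{-r}y+t\qquad(r\in\Z,\ t\in\mathbb Q^n).
\]
A \emph{clause} $e$ consists of finitely many literals and a measurable \emph{domain} $D_e$ which each of their maps $g$ sends into $Q$. It requires that for almost every $y\in D_e$ at least one of the literals holds. A \emph{Boolean system} is a finite list of clauses together with a distinguished unknown $U_0$. A \emph{solution} is a choice of measurable sets which satisfies all the clauses and for which $U_0$ is \emph{transient}: for almost every $x$, only finitely many of the points $a^{-j}x$, $j\geq0$, lie in $U_0$.

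The following theorem is proved in \S\ref{secencode}.

\begin{theorem}\label{encode}
Suppose $q\geq2$. From the lists of literals of a Boolean system one can compute a step function $m_0$, a rational $\lambda>0$ and rational vectors $\theta_e$ such that, for every choice of the domains $D_e$, the function
\[
m=m_0+\sum_e\per(\theta_e-\lambda D_e)
\]
belongs to $\M$ if and only if the system has a solution.
\end{theorem}

To use it, we need Boolean systems which are hard to solve. A \emph{tree} will be a set of finite binary words which is closed under taking initial segments.

\begin{prop}\label{trees}
There is a Boolean system in which one domain $D_T$ depends continuously (in measure) on a tree $T$, all other data being fixed, and which has a solution if and only if $T$ has a branch containing infinitely many $1$s.
\end{prop}

\begin{proof}
Let $b>2$ be a power of $a$, and put $f_0(x)=x/b$ and $f_1(x)=x/b+\one/2$. Define boxes indexed by words by $Q_\emptyset=(1/b,1/2)^n$ and $Q_{wi}=f_i(Q_w)$. Since $Q_\emptyset$, $f_0(Q)$ and $f_1(Q)$ are disjoint subsets of $Q$, the $Q_w$ are pairwise disjoint, and $D_T=\bigcup_{w\notin T}Q_w$ depends continuously on $T$. The system has one unknown $U=U_0$, and its clauses say
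\[
Q_\emptyset\subset U,\qquad U\cap D_T=\emptyset,\qquad x\in U\Longrightarrow f_0(x)\in U\text{ or }f_1(x)\in U.
\]
Given a solution, following almost any point of $Q_\emptyset$ gives a branch of $T$, and transience prevents it from ending in $0$s.

Conversely, given a branch with infinitely many $1$s, let $U$ be the union of the boxes along it. The clauses hold. Each of these boxes is $b^{-s}Q_w$ for a word $w$ which is empty or ends in $1$, and each such $w$ occurs with finitely many $s$. These $Q_w$ are disjoint subsets of $(1/b,1)^n$, which contains only finitely many points of any dilation orbit. So $U$ is transient.
\end{proof}

A \emph{Wang tile} is a unit square with coloured sides, and in a tiling adjacent sides must have the same colour. It is undecidable whether a finite set of Wang tiles can tile some rectangle so that the whole boundary is white: see \cite[Lemma~3.1]{yang}, and cut the larger tiles used there into unit squares with new colours on the cuts. Kari \cite{kari} used Wang tiles to simulate multiplication by rational numbers; the next simulation goes the other way.

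\begin{prop}\label{tiles}
Suppose $q\geq2$ and $n\geq2$. From a finite set of Wang tiles one can compute a Boolean system, whose domains are boxes, which has a solution if and only if some rectangle can be tiled with white boundary.
\end{prop}

\begin{proof}
A \emph{piece} is a tile in which some (possibly none) of the white sides have been marked. Write $s\to t$ if the right side of $s$ has the colour of the left side of $t$, and $s$ and $t$ have the same top and bottom marks. Write $s\downarrow t$ if the bottom of $s$ has the colour of the top of $t$, and they have the same left and right marks. A rectangle can be tiled with white boundary exactly when there is an array $(t_{ij})$, $0\leq i\leq w$, $0\leq j\leq h$, with $t_{ij}\to t_{i+1,j}$ and $t_{ij}\downarrow t_{i,j+1}$, in which $t_{00}$ is marked on the left and top, $t_{w0}$ on the right, and $t_{0h}$ on the bottom.

Put $u=(\frac12,0,\dots,0)$, $v=(0,\frac12,0,\dots,0)$, $\kappa=\frac12\min(1,a-1)$ and $Q_0=(\kappa/a,\kappa)^n$. Let $\gamma_0=1$, and let $\gamma_{j+1}$ be the fractional part of $a\gamma_j$. The unknowns are $U_0$, $W$, and sets $C_t,E_t,L_t,R_t$ for each piece $t$. Each of the following rules is imposed for all $k\in\Z$ and all $x\in Q$ such that the points named lie in $Q$. This gives finitely many clauses, whose domains are boxes.
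\begin{enumerate}
\item[(R1)] $Q_0\subset W$. If $x\in W$, then $x/a\in W$, or $x/a\in C_t$ for some $t$ marked on the left and top.
\item[(R2)] If $x\in C_t$ and $t$ is not marked on the right, then $x/a\in C_s$ for some $s$.
\item[(R3)] If $x\in C_t$, then $x+v\in E_t$.
\item[(R4)] If $x\in E_t$ and $t$ is not marked on the bottom, then $x/a\in E_s$ for some $s$ with $t\downarrow s$.
\item[(R5)] $W$, $C_t$ and $E_t$ are contained in $U_0$.
\item[(R6)] If $x\in E_t$, then $x+u\in L_t$ and $x+\gamma_1u\in R_t$.
\item[(R7)] If $x_2<\frac12$ and $x\in L_t$, then $ax-ku\in L_t$; likewise for $R_t$.
\item[(R8)] If $x+v\in L_t$ and $ax-ku+v\in R_s$, then $s\to t$.
\end{enumerate}

Suppose there is a solution. Choose $z\in Q_0$ whose orbit under the countable group of maps $g$ avoids all the exceptional null sets. By (R1), (R2) and transience, there are $N$ and $w$ such that $z_i:=a^{-N-i}z$ lies in some $C_{t_{i0}}$ for $0\leq i\leq w$, where $t_{00}$ and $t_{w0}$ have the required marks. By (R3), (R4) and transience, there are columns $t_{i0}\downarrow\cdots\downarrow t_{i,h_i}$, in which exactly the last piece is marked on the bottom, such that
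\[
x_{ij}:=a^{-j}(z_i+v)\in E_{t_{ij}}.
\]
The second coordinate of $x_{ij}$ is less than $\frac12$ for $j\geq1$ and greater than $\frac12$ for $j=0$, and $x_{ij}+\gamma u\in Q$ for $0\leq\gamma\leq1$. Thus (R6) and $j$ applications of (R7) give
\[
z_i+v+\gamma_ju\in L_{t_{ij}}\quad\text{and}\quad z_i+v+\gamma_{j+1}u\in R_{t_{ij}}.
\]
Now (R8) with $x=z_{i+1}+\gamma_ju$ gives $t_{ij}\to t_{i+1,j}$ for $j\leq\min(h_i,h_{i+1})$. Comparing bottom marks shows that $h_i=h_{i+1}$, so we have the required array.

Conversely, given an array, choose $N$ with $a^N\geq q^{h+1}$, and define $z_i$ and $x_{ij}$ as above for every $z\in Q_0$. Let $W=\bigcup_{0\leq i<N}a^{-i}Q_0$, let $C_t$ consist of the $z_i$ with $t_{i0}=t$, let $E_t$ consist of the $x_{ij}$ with $t_{ij}=t$, and let $U_0$ be the union of these sets. Then (R1)--(R5) hold, and $U_0$ is transient because it is bounded away from $0$. Let $L_t$ and $R_t$ be the smallest sets satisfying (R6) and (R7).

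To check (R8), suppose that $x\in Q$, $x+v\in L_t$ and $ax-ku+v\in R_s$. Both points have second coordinate greater than $\frac12$. So the first arose from a position $(i',j')$ with $t_{i'j'}=t$ by exactly $j'$ applications of (R7), and the second from a position $(i,j)$ with $t_{ij}=s$ by exactly $j$ applications. Hence there are $z,z'\in Q_0$ with
\[
az'_{i'}+\gamma'u=ax-ku=z_i+\gamma u,
\]
where $\gamma'\in a^{j'+1}+q^{-j'}\Z$ and $\gamma\in a^{j+1}+q^{-j}\Z$. The second coordinates give $i'=i+1$. The first coordinates then give $|\gamma-\gamma'|<a^{-N}\leq q^{-h-1}$, so $\gamma=\gamma'$. These numbers have denominators exactly $q^{j+1}$ and $q^{j'+1}$, and $q\geq2$, so $j=j'$. Thus $s\to t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) On the closed set of non-negative integer-valued functions, each map $m\mapsto\min(1,m(a^{-j}\,\cdot))$ is continuous into $L^1_{\mathrm{loc}}(\R^n)$. The function $\chi_\Delta$ is the infimum of these, so \eqref{C1} and \eqref{C2} are Borel conditions.

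Now let $m\leq c$ be a step function on the grid $D^{-1}\Z^n$, and put $B=(-1/D,1/D)^n$. Checking \eqref{C1} is a finite task, and the second part of \eqref{C2} says that $m\geq1$ on $B$. If it holds, the functions $f_j=\min(c,\per(\Delta\cap a^jB))$ satisfy $f_0=\min(c,\per B)$ and
\[
f_{j+1}(\omega)=\min(1,m(\omega))\cdot\min\Big(c,\sum_{a\zeta=\omega}f_j(\zeta)\Big).
\]
As $a$ is an integer, they are all step functions on the same grid. They increase and are bounded by $c$, so the recursion reaches a fixed point $f$, and the first part of \eqref{C2} says that $m\leq f$.

(b) The characteristic functions of scaling sets form a Borel subset of $L^1(\R^n)$, and periodization is continuous, so $\M$ is analytic by Proposition~\ref{sets}. The trees having a branch with infinitely many $1$s form a complete analytic set \cite[\S27.A]{kec}. Proposition~\ref{trees} and Theorem~\ref{encode} reduce this set continuously to $\M$.

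(c) When the domains are boxes, the function $m$ of Theorem~\ref{encode} is a step function which we can compute. So Proposition~\ref{tiles} reduces the rectangle problem to membership of $\M$.
\end{proof}

\section{Boolean systems and multiplicity functions}\label{secencode}

In this section $q\geq2$ and we prove Theorem~\ref{encode}. The support of $m$ will allow a scaling set to use only a small cube around $0$ and finitely many thin families of dilation orbits. Where two of these families are congruent and $m=1$, the scaling set has to choose between them.

We begin by normalizing the system. After rescaling the variable $y$ in all clauses by one power of $a$, we may assume that $0\leq r\leq r_0$ for every map $g(y)=a^{-r}y+t$. We may also assume that no unknown occurs twice in a clause, because equality of two unknowns is expressed by two clauses with domain $Q$. We add a clause with domain $Q$ whose literals are ``$y\notin U_0$'' and a formal literal $*$, for which $g$ is the identity; this will enforce transience.

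Number the clauses $e=1,2,\dots$, and choose an integer $\ell\geq1$ such that every $\ell t$ lies in $\Z^n$. For a large integer $N$ put
\[
\lambda=\ell q^{-N},\quad d_e=N+e(r_0+2),\quad \varepsilon=\lambda a^{-d_*},\quad B=(-\varepsilon,\varepsilon)^n,
\]
where $d_*$ is $d_e$ for the clause containing $*$. Constants below depend on $a$ and the literals, but not on $N$.

A \emph{ray} consists of a centre $X\in\R^n$, a box of \emph{labels}, and a \emph{last level} $h\in\Z$; we name it by its centre. For a label $x$ we write
\[
X[i,x]=a^i(X-\lambda x),
\]
and $X[i]$ for the set of these points as $x$ varies; its centre is $a^iX$. The sets $X[i]$ with $i\leq h$ are the \emph{cells} of the ray, and $X[h+1]$ is its \emph{exit}. We use three kinds of rays. They depend on positive integer parameters $z_U$, $z_e$, $v_P$ and $v_*$.

\emph{Primary rays.} Each unknown $U$ owns two rays $P=U^+$ and $P=U^-$, with labels in $Q$, last level $0$, and centres
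\[
P=(q^{-N}z_U+q^{r_0}v_P)\one\equiv\theta_U:=q^{-N}z_U\one.
\]

\emph{Secondary rays.} Each clause $e$ owns one ray $R$ for each of its literals, with labels in $g^{-1}(Q)$ and last level $0$. Its \emph{parent} $P$ is $U^-$ for the literal ``$g(y)\in U$'' and $U^+$ for the literal ``$g(y)\notin U$''. With $d=d_e$, its centre is
\[
R=a^r(P-\lambda t)+a^dk_R,
\]
where $k_R\in\Z^n$ is congruent to $\one$ modulo $p$, and
\[
p^dk_R\equiv(1+q^{d-N}z_e)\one-p^rq^{d-r-N}(z_U\one-\ell t)\pmod{q^d}.
\]
By the Chinese remainder theorem we can take $k_R=\alpha+(\beta z_e+\gamma z_U)\one$, where $\beta$, $\gamma$ and the entries of $\alpha$ are fixed integers in $[1,pq^d]$. The ray of the literal $*$ has no parent, and its centre is $R_*=a^{d_*}k_*$. Here $k_*$ is defined in the same way, except that we omit the term involving $z_U$ and add $pq^{d_*}v_*\one$. In all cases the entries of $k_R$ are coprime to $pq$, and
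\begin{gather}
R\equiv\theta_e:=(q^{-d}+q^{-N}z_e)\one,\label{top}\\
R[-d,y]=P[r-d,g(y)]+k_R,\qquad R_*[-d_*,y]=-\varepsilon y+k_*.\label{link}
\end{gather}
We call $-d$ a \emph{link level} of $R$ and $r-d$ a link level of $P$. The link levels of $P$ lie between $-N-O(1)$ and $-N-2$, and those coming from different children differ by at least $2$.

\emph{Shadows.} We refer to primary and secondary rays as \emph{main} rays. The \emph{stops} of a main ray $X$ are its link levels and the level $0$. For each pair of consecutive stops $j-1<j'+1$, we give $X$ a \emph{shadow} with the same labels and owner, last level $j'$, and centre $X+p^{-j}q^{j'}\one$. At level $i$ it differs from $X$ by
\begin{equation}\label{shadow}
p^{i-j}q^{j'-i}\one,
\end{equation}
which lies in $\Z^n$ exactly when $j\leq i\leq j'$.

The cells of a main ray from its lowest stop onwards, and those of a shadow from level $j$ onwards, are \emph{optional}. The other cells are \emph{fixed}. All cells, all exits and the cube $aB$ lie within $\rho=C2^{-N}$ of their centres. We take $N$ so large that $\rho<1/4$, all cells lie in the positive orthant, and no optional cell meets $B$. This is possible because, for large $N$, the centres of the rays have entries at least $1$, and $\varepsilon=o(a^{-N})$.

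Two sets \emph{overlap} if their images in $\T^n$ meet.

\begin{lemma}\label{general}
For large $N$ the parameters can be chosen so that the following hold, where in \textnormal{(i)--(iii)} we also count $B$ as a cell.
\begin{enumerate}
\item[(i)] A cell at level $0$ overlaps only cells at level $0$ with the same owner.
\item[(ii)] The cell $P[r-d]$ in \eqref{link} overlaps no other cell except $R[-d]$.
\item[(iii)] No exit overlaps a cell.
\item[(iv)] No cell other than $R_*[-d_*]$ meets $aB+k$ with $k\in\Z^n\setminus\{0\}$.
\item[(v)] The exits of different rays are disjoint in $\R^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each coordinate of a centre is an affine function of the parameters with non-negative rational coefficients. Fix $c$ such that the coefficients and constant terms for the rays are at most $2^{cN}$ in absolute value, and the coefficients for optional cells and exits have denominators at most $2^{cN}$. Fix $\Lambda$ with $a^\Lambda\geq2^{2c+1}$, and call a cell \emph{deep} if its level is less than $-\Lambda N$. The coefficients of a deep cell are at most $2^{-(c+1)N}$. Let $K=(pq)^{\Lambda'N}$, with the integer $\Lambda'$ so large that $K\geq2^{3cN}$ and $K$ clears the denominators of all coefficients at levels between $-\Lambda N$ and $1$. Choose the parameters independently and uniformly from $\{1,\dots,K\}$.

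All but $O(N)$ cells lie in $B$, so (i)--(iv) ask us to separate $O(N)$ pairs of sets. It is enough to show that each pair fails with probability $O(2^{-\sqrt N})$. Two sets do not overlap if the difference $\phi$ of the first coordinates of their centres is more than $2\rho$ from $\Z$. Suppose first that neither set is deep. If the coefficient of some parameter in $\phi$ has denominator $D$, then varying that parameter distributes $\phi$ uniformly over a coset of $D^{-1}\Z/\Z$. So the probability of failure is at most $4\rho+1/D$. In each of the following cases we either find such a $D$ with $1/D=O(2^{-\sqrt N})$, or separate the sets directly.

\emph{Case 1: a cell or exit at level $i_0\in\{0,1\}$.} Let $z$ be the parameter $z_U$ or $z_e$ of its owner. By \eqref{top}, the coefficient of $z$ lies in $q^{-N}+\Z$ for rays with this owner, and in $\Z$ for all other rays. Compare our set with $B$, with a cell having another owner, or with a cell at a level $i<i_0$. Then the coefficient of $z$ in $\phi$ has denominator divisible by $q^N$. The only other pair to be separated is the exit of a shadow at level $0$ and a cell at level $0$ with the same owner. By \eqref{shadow}, $\phi$ then has denominator exactly $q$.

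\emph{Case 2: a cell $P[i_0]$ at a link level of a primary ray, or the exit of a shadow of $P$ at such a level $i_0$.} The parameter $v_P$ occurs only in $P$, its children and their shadows. Define the \emph{height} of a cell at level $i$ to be $i$ for $P$ and its shadows, and $i+r$ for a child and its shadow. The coefficient of $v_P$ at height $i$ is $q^{r_0}a^i$. Since $i_0\leq-N$, its coefficient in $\phi$ has denominator divisible by $p^N$, unless the other cell belongs to one of these rays and has height $i_0$.

Up to an error $O(\lambda)$, the centres of the cells of height $i_0$ differ from that of $P[i_0]$ as follows. For a shadow of $P$ the difference is \eqref{shadow} with $i=i_0<j$, and has denominator $p^{j-i_0}$. For a child $R$ linked to $P$ at level $i_0-s$, it is $a^sk_R$, where $s=0$ or $|s|\geq2$. This has denominator $q^s$ if $s\geq0$ and $p^{-s}$ if $s<0$. For the shadow of $R$ we add $p^{s-1}$ times a non-negative power of $q$, and the denominator is $q^s$ if $s\geq2$ and $p^{1-s}$ if $s\leq0$. All these denominators are bounded independently of $N$, none of them is $q$, and the only one equal to $1$ is that allowed in (ii). For the exit at level $i_0$ the denominator is exactly $q$. So all the required pairs are separated when $N$ is large.

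\emph{Case 3: the cube $aB$.} Consider a cell at level $i$ on a ray other than $R_*$ and its shadow. If $i\geq-N/2$, the parameter $z$ of its owner gives $D\geq q^{N/2}$. Otherwise the parameter $v_P$ which occurs in it gives $D\geq p^{N/2-r_0}$. For $R_*$ and its shadow write $i=s-d_*$. If $s>\sqrt N$, the parameter $z$ gives $D\geq q^{s-O(1)}$. If $s<-\sqrt N$, then $v_*$ gives $D\geq p^{-s-1}$. If $|s|\leq\sqrt N$, the calculation in Case 2 shows that, except for $R_*[-d_*]$, the centre is at least $p^{-1-\sqrt N}>2\rho$ from $\Z^n$.

Next suppose that the other cell is deep. In Cases 1 and 2, the parameter $z$ or $v_P$ occurs in the centre of the first set with a denominator $D$ dividing $K$, where $2^N\leq D\leq2^{cN}$. As it runs through $D$ consecutive values, that centre runs through a coset of $D^{-1}\Z/\Z$ while the deep cell moves by at most $2^{-N}$. So the probability of failure is $O(2^{-N})$.

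In Case 3, let $\beta\leq2^{-N}$ be the largest coefficient of the deep cell. Every ray has a coefficient which is at least $1$, so each coordinate of the centre of the cell lies in $(0,C_1K\beta)$ for a constant $C_1$. If $C_1K\beta<1/2$, the cell satisfies (iv). Otherwise the corresponding parameter moves each coordinate through a progression with step $\beta$ and length $K\beta\geq1/(2C_1)$. The proportion of its terms within $2\rho$ of $\Z$ is $O(\rho+\beta)=O(2^{-N})$.

For (v), the difference of the centres of two exits is a non-constant function of the parameters. Indeed, different main rays involve different sets of parameters, and the exits of a main ray and its shadows are at different levels. A non-zero coefficient of the difference is at least $2^{-2cN}$ in absolute value, so (v) fails with probability $O(2^{2cN}/K)$.
\end{proof}

We fix $N$ and parameters as in the lemma. They can be found by a search, because the conditions concern finitely many boxes, and they do not depend on the domains $D_e$. Distinct cells of the rays are disjoint in $\R^n$: if two of them met, we could multiply both by $a$ until one became an exit, contradicting (iii) or (v).

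Let $F$ be the union of $B$ and the fixed cells, which is a finite union of boxes. Define
\begin{equation}\label{defm}
\begin{split}
m=\per F&+\sum_{X,i}\per X[i]+\sum_{P,i}\per P[i]\\
&+\sum_U\per(\theta_U-\lambda Q)+\sum_e\per(\theta_e-\lambda D_e).
\end{split}
\end{equation}
The first sum is over the optional cells of main rays which are not at stops, and the second is over the cells of primary rays at link levels. This function has the form required in Theorem~\ref{encode}, with the auxiliary clauses absorbed in $m_0$.

\begin{lemma}
If the system has a solution, then $m=\per S$ for a bounded scaling set $S$.
\end{lemma}

\begin{proof}
Let $\Omega=\{x\in Q:a^{-j}x\in U_0\text{ for some }j\geq0\}$, and interpret $*$ as ``$y\in\Omega$''. Then every clause is satisfied. Say that $U^+$ is \emph{on} at the label $x$ if $x\in U$, that $U^-$ is on if $x\notin U$, and that a secondary ray is on at $y$ if its literal holds at $y$. Let $S$ consist of $F\setminus(-\varepsilon\Omega)$ and the following points.
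\begin{itemize}
\item If a main ray is on at $x$, take its optional points with label $x$ at levels $i<0$. If it is not on, take the optional points with label $x$ of its shadows.
\item Take $P[0,x]$ whenever the primary ray $P$ is on at $x$.
\item For each $e$ and $y\in D_e$, take $R[0,y]$ for the first secondary ray $R$ of $e$ which is on at $y$.
\end{itemize}
For each ray and label we have taken all levels up to some point. Also, if $x\in Q$ and $x/a\in\Omega$, then $x\in\Omega$. Thus $S\subset aS$. Transience of $U_0$ implies that $a^{-j}x\notin\Omega$ for almost every $x$ and all large $j$, so $S$ is a scaling set.

We compare $\per S$ with \eqref{defm}. Between two stops, $S$ contains exactly one of a point of a main ray and the congruent point of its shadow. It also contains exactly one of the two congruent points in each equation of \eqref{link}, because $R$ is on at $y$ exactly when its parent is not on at $g(y)$, and $R_*$ is on at $y$ exactly when $-\varepsilon y$ has been removed. The points at level $0$ give the last two sums. Hence $\per S=m$.
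\end{proof}

\begin{lemma}
If $m=\per S$ for a scaling set $S$, then the system has a solution.
\end{lemma}

\begin{proof}
Let $H$ be the union of $B$ and all the cells, except that in a cell $R[0]$ owned by a clause $e$ we keep only the labels in $D_e$. Then $m$ vanishes outside $H+\Z^n$. A point of $aH\setminus H$ lies in an exit, or is $R[0,y]$ with $y\notin D_e$, or lies in $aB\setminus H$. By (iii), (i) and (iv) respectively, $m$ vanishes there. For $\xi\in S$ the points $a^{-j}\xi$, $j\geq0$, all lie in $S$, and they lie in $B$ for large $j$. So $S\subset H$.

Define $U=\{x\in Q:U^+[0,x]\in S\}$ for each unknown $U$. Since $m(\theta_U-\lambda x)\geq1$, (i) shows that $U^-[0,x]\in S$ for $x\in Q\setminus U$.

Let $y\in D_e$. Since $m(\theta_e-\lambda y)\geq1$, (i) gives a secondary ray $R$ of $e$ with $R[0,y]\in S$, and then $R[-d,y]\in S$. Suppose $R$ has a parent $P$. By (ii), $m=1$ on $P[r-d]$, so \eqref{link} shows that $P[r-d,g(y)]\notin S$. Therefore $P[0,g(y)]\notin S$, which means that the literal of $R$ holds at $y$. Thus all the clauses not containing $*$ are satisfied.

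If $y\in U_0$, the same argument applied to the clause containing $*$ gives $R_*[-d_*,y]\in S$. All cells lie in the positive orthant, so (iv) shows that $m=1$ on $-\varepsilon Q$. By \eqref{link}, $-\varepsilon y\notin S$. But for almost every $x$ we have $-\varepsilon a^{-j}x\in S$ for all large $j$, so $U_0$ is transient.
\end{proof}

In view of Proposition~\ref{sets}, these two lemmas prove Theorem~\ref{encode}.

\section{Wavelets with nowhere-vanishing multiplicity functions}\label{secwavelets}

We now prove Theorem~\ref{positive}. Put $b=a^n$ and $S_W=\bigcup_{j\geq1}a^{-j}W$. Call $W\subset\R^n$ \emph{admissible} if its dilates $a^jW$ are pairwise disjoint, $\per W\leq L$ and $\per S_W\leq m$. We enlarge admissible sets by the probabilistic deletion method \cite{as}.

\begin{lemma}\label{enlarge}
There is $\kappa>0$ such that for every bounded admissible $W$ and every $\epsilon>0$ there is a bounded admissible $W'$ with
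\[
|W\setminus W'|<\epsilon\quad\text{and}\quad|W'\setminus W|\geq\kappa(L-|W|).
\]
\end{lemma}

\begin{proof}
Let $\Xi=\{(\omega,l)\in\T^n\times\Z:1\leq l\leq L-\per W(\omega)\}$. It has measure $\mu=L-|W|$, which we may assume is positive. Put $m'=m-\per S_W$. Since $aS_W$ is the disjoint union of $W$ and $S_W$, \eqref{consistency} gives
\begin{equation}\label{deficit}
\sum_{q\zeta=\omega}(m'+L-\per W)(\zeta)=\sum_{p\zeta=\omega}m'(\zeta).
\end{equation}
We claim that for each $J\geq0$ there is a measurable $\xi_J:\Xi\to[0,p^J)^n$ with $\xi_J(\omega,l)\equiv\omega$ and
\begin{equation}\label{shallow}
\#\{(\tau,i):\tau\in\Xi,\ 1\leq i\leq J,\ a^{-i}\xi_J(\tau)\equiv\zeta\}\leq m'(\zeta).
\end{equation}
This is trivial for $J=0$. Given $\xi_J$, the pairs $(\tau,i)$ with $0\leq i\leq J$ and $pa^{-i-1}\xi_J(\tau)\equiv\omega$ are those with $qa^{-i}\xi_J(\tau)\equiv\omega$, so by \eqref{deficit} there are at most $\sum_{p\zeta=\omega}m'(\zeta)$ of them. Adding $p^Jk$ to $\xi_J(\tau)$, with $k\in\{0,\dots,p-1\}^n$, moves $a^{-J-1}\xi_J(\tau)$ to any chosen solution of $p\zeta=\omega$, and does not change $a^{-i}\xi_J(\tau)$ modulo $\Z^n$ for $0\leq i\leq J$. So the pairs with $i=J$ can be given the unused places, and this defines $\xi_{J+1}$.

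We shall choose numbers $\eta$, $M$, $T_0$, $J$, $T$, $K$, in that order, with $T\geq T_0$ and $K$ a large multiple of $p^T$. Fix a positive integer $A$ with $1+1/A\leq a$. Partition $\Xi$ into finitely many sets of small diameter. Independently on each of them, declare all its points \emph{active} with probability $\eta$, and choose $k$ uniformly from $\{AK,\dots,(A+1)K-1\}^n$. Put
\[
\xi(\tau)=\xi_J(\tau)+p^Jk\in Z:=p^JK\,[A,A+1)^n.
\]
The dilates of $Z$ are disjoint. Let $j_1>J+T$ be the least $j$ with $a^{-j}Z\subset(0,1/2)^n$, and let $\ell_j(\zeta)$ be the expected number of active $\tau$ with $a^{-j}\xi(\tau)\equiv\zeta$. Then $\int\ell_j=\eta\mu b^{-j}$, and
\begin{equation}\label{load}
\ell_j\leq\eta c\min(1,b^{J-j})\quad(1\leq j\leq J+T),\qquad \ell_j\leq C_Jb^{-j}\quad(j<j_1),
\end{equation}
where $C_J$ does not depend on $T$ or $K$. For $j\leq J$ the first bound follows from \eqref{shallow}. For $j=J+s$ with $s\leq T$, the point $a^{-j}\xi(\tau)$ is uniformly distributed over the $p^{ns}$ solutions of $p^s\zeta\equiv q^sa^{-J}\xi_J(\tau)$. So $\ell_j(\zeta)$ is $p^{-ns}$ times a sum of $q^{ns}$ values of $\ell_J$. The second bound follows from $\ell_j\leq LK^{-n}(1+p^JKa^{-j})^n$.

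Put $r_j=Ma^{-(j+J)/2}$. We discard an active $\tau$ if either
\begin{enumerate}
\item[($\alpha$)] $a^{-j}\xi(\tau)$ is within $r_j$ of $\Z^n\setminus\{0\}$ for some $j>J$, or
\item[($\beta$)] $a^{-i}\xi(\tau)\equiv a^{-j}\xi(\tau')$ for some active $\tau'\neq\tau$, with $j>J$ and $1\leq i\leq j$.
\end{enumerate}

Take $J$ so large that $2r_J<p^{-T_0}$. Then ($\alpha$) can only occur for $j<j_1$. For $j=J+s$ with $s\leq T_0$ it has conditional probability at most $p^{-ns}$, and these probabilities sum to at most $1/2$ because $p\geq3$. For any other $j$, it affects a set of expected measure at most $b^j(2r_j)^n\|\ell_j\|_\infty$. So the expected measure lost through ($\alpha$) is at most
\[
\frac{\eta\mu}2+(2M)^n\eta c\sum_{s>T_0}b^{-s/2}+(2M)^nC_J\sum_{j>J+T}b^{-j/2}.
\]

In ($\beta$) we may assume $i<j_1$: otherwise $\xi(\tau)=\xi(\tau')$, and we can take $i=j=J+1$. Almost every $\tau$ then has only finitely many possible partners $\tau'$, whatever the random choices. The set of $\tau$ with a possible partner in the same member of the partition therefore has measure $o(1)$ as the partition is refined. For the other $\tau$ we can use independence. By \eqref{load}, the expected measure lost through ($\beta$) is at most
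\[
\sum_{j>J}\ \sum_{i\leq j,\ i<j_1}b^i\!\int\ell_i\ell_j+o(1)\leq\eta\mu\Big(C_0c\eta+C_J\sum_{j>J+T}jb^{-j}\Big)+o(1),
\]
where $C_0=\sum_{s\geq1}b^{-s}(s+b/(b-1))$. Fix $\eta\in(0,1)$ with $C_0c\eta\leq1/20$. Whatever $M$ is, we can choose $T_0$, $J$, $T$, $K$ and the partition so that the total expected loss is at most $3\eta\mu/4$. Hence there is an outcome in which the set $Y$ of points $\xi(\tau)$, with $\tau$ active and not discarded, has measure at least $\eta\mu/4$.

Remove from $W$ each $w$ such that $a^{-t}w\equiv a^{-j}\xi$ for some $\xi\in Y$, $t\geq1$ and $j>J$. Suppose $W\subset[-\rho,\rho]^n$, and take $K>\rho$. The points of $W$ which lie in dilates of $Y$ have measure $O((\rho/K)^n)$. For any other removed point, the failure of ($\alpha$) gives $a^{-t}\rho\geq r_j$. For fixed $t$ and $j$ the removed points have measure at most $cLb^{t-j}$, because $\per S_W\leq c$. Summing over $t$ and then over $j$ gives
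\[
O\Big((\rho/M)^n\sum_{j>J}b^{-(j-J)/2}\Big)=O((\rho/M)^n),
\]
with constants depending only on $b$, $c$ and $L$. So for large $M$ and $K$ we remove a set of measure less than $\epsilon$.

Let $W'$ be the union of $Y$ and what remains of $W$. Its dilates are disjoint, and $\per W'\leq L$. If a coset $\zeta$ contains a point $a^{-j}\xi$ with $\xi\in Y$ and $j>J$, then our deletions ensure that it contains no other point of $S_{W'}$, and $m(\zeta)\geq1$ by hypothesis. For all other cosets, \eqref{shallow} gives $\per S_{W'}\leq m$. So $W'$ is admissible, and we can take $\kappa=\eta/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
Let $W$ be bounded and admissible, and let $\epsilon>0$. Finitely many applications of Lemma~\ref{enlarge} give a bounded admissible $W'$ with $|W\setminus W'|<\epsilon$ and $|W'|>L-\epsilon$. We can also arrange that the dilates of $W'$ cover $\R^n$. To do so, remove each $w$ for which some $a^{-t}w$, $t\geq0$, is within $a\sigma$ of $\Z^n\setminus\{0\}$; the measure removed tends to $0$ with $\sigma$. Then add those points of $\{\sigma\leq\|\xi\|<a\sigma\}$ whose orbits are not yet represented. Over the cube $\{\|\xi\|<a\sigma\}$ both periodizations are now at most $1$, so the resulting set is admissible.

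The measure $d\nu=\|\xi\|^{-n}d\xi$ is invariant under dilation, and takes the same finite value $\nu_0$ on every set whose dilates partition $\R^n$. Starting from the empty set, the previous paragraph gives bounded admissible sets $W_k$ whose dilates partition $\R^n$, with
\[
|W_k|\to L\quad\text{and}\quad|W_k\setminus W_{k+1}|+\nu(W_k\setminus W_{k+1})<2^{-k}.
\]
The increasing union $W=\bigcup_k\bigcap_{l\geq k}W_l$ is admissible, and satisfies $|W|=L$ and $\nu(W)=\nu_0$. Thus $\per W=L$ and the dilates of $W$ partition $\R^n$. Split $W$ into $L$ sets with periodization $1$, and let the $\widehat\psi_l$ be their characteristic functions. This gives an orthonormal wavelet associated to the GMRA with $\widehat V_0=L^2(S_W)$. Integrating \eqref{consistency} gives $\int m=L/(b-1)=|S_W|$, so the inequality $\per S_W\leq m$ is an equality.
\end{proof}

\section{Examples}

In both examples $n=1$ and $a=3/2$. The first shows the obstruction behind Theorem~\ref{main} in a case which can be checked by hand.

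\begin{example}
Fix an irrational $x>0$, and consider the points $a^ix$, $a^i(x+1)$ and $a^i(x+\frac23)$ for $i\in\Z$. None is an integer, and the only congruences among them are $x\equiv x+1$ and $ax\equiv a(x+\frac23)$. Choose a small $\varepsilon>0$ and then a small interval $I$ around $x$, put
\[
H=(-\varepsilon,\varepsilon)\cup\bigcup_{i\leq2}a^i\big(I\cup(I+1)\big)\cup\bigcup_{i\leq1}a^i\big(I+\tfrac23\big),
\]
and let $m$ be the characteristic function of $H+\Z$. Then $m=\per H-\per I-\per(aI)$ and $\Delta=H$, so \eqref{C2} holds. The right side of \eqref{C1} exceeds the left side by the number of solutions of $2\xi\equiv\omega$ in $(aH\setminus H)\cup I$, minus the number in $a^2I$. Since $a^2I+\frac32\subset aH\setminus H$, \eqref{C1} also holds.

Nevertheless $m\notin\M$. A scaling set $S$ with $\per S=m$ would lie in $H$, so it would have to contain both $a^2I$ and $a^2(I+1)$. It would then contain both $I$ and $I+1$, although $m=1$ on $I$.
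\end{example}

\begin{example}
Let $E$ be any measurable subset of $[0,\frac16)$, and define $m$ on $[0,1)$ by
\[
m=2+\chi_E+\chi_{E+5/6}-\chi_{E+1/3}-\chi_{E+1/2}.
\]
The function $m-2$ sums to zero over each coset of $\frac12\Z/\Z$ and of $\frac13\Z/\Z$, so \eqref{consistency} holds with $L=1$. Since $1\leq m\leq3$, Theorem~\ref{positive} shows that $m$ is the multiplicity function of a single orthonormal wavelet for dilation by $3/2$.
\end{example}

\end{document}
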